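\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\def\R{\mathbb R}
\def\M{\mathcal M}
\def\cE{\mathcal E}
\def\pr{{\rm pr}}

\begin{document}

\title{Exact probability matching without group structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A one-parameter model is constructed in which, for every sample size, posterior quantiles under the Jeffreys prior are exact confidence limits, marginally and given an ancillary statistic, and the signed root likelihood ratio statistic is an exact pivot. The model has no symmetry other than the identity. Its density is infinitely differentiable, with finite information and a support that moves with the parameter. Lindley's characterization of location models therefore fails in the absence of a one-dimensional sufficient statistic, even if matching is required at all sample sizes. A characterization needing no such statistic is then established: a model is translation invariant if and only if it gives exact matching when pooled with any independent location measurement.
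\end{abstract}

\maketitle

\section{Introduction}

A central aim of objective Bayesian theory is to determine when posterior probability and frequentist confidence are the same. For a location parameter with a flat prior they agree exactly, at every level and every sample size, and also conditionally on the sample configuration (Fisher, 1934; Pitman, 1939). This property extends to transformation models under the right Haar prior (Stein, 1965; Severini, Mukerjee \& Ghosh, 2002). The subject of this paper is the converse question: if one prior gives exact probability matching for all sample sizes, must the model have a group structure? With a nuisance parameter the answer is trivially negative, since an unrelated experiment can be appended to a location model. The substantive case is that of a single real parameter.

Existing results point towards a positive answer. Lindley (1958) showed that, when there is a one-dimensional sufficient statistic, the fiducial distribution is a posterior distribution only if the model can be transformed to location form. Fraser (2011) bases a general critique of posterior quantiles on this theorem, and Taraldsen \& Lindqvist (2015) give a modern treatment. Asymptotic theory gives a similar impression. Welch \& Peers (1963) found that the Jeffreys prior matches to first order in any regular one-parameter model, but to second order only if the skewness of the score is constant; see also Datta \& Mukerjee (2004). DiCiccio, Kuffner \& Young (2012) used the signed root likelihood ratio statistic to derive a condition for second-order conditional matching, which in their location-scale illustration is met only by the exactly matching Haar prior. Sweeting (2008) found predictive matching priors to be rare outside transformation models. In the other direction, M\"uller \& Norets (2016) and Duanmu, Roy \& Smith (2023) obtained valid coverage without symmetry, but their priors depend on the level and the sample size, and their regions are not defined by posterior quantiles. To our knowledge, the question for a fixed prior, all quantiles and all sample sizes has not been settled.

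We show that the answer is negative. We construct a smooth one-parameter model which, like a location model, has at every sample size an exact ancillary, exact conditional matching under the Jeffreys prior, and an exactly pivotal signed root statistic. Nevertheless, no nontrivial transformation of the parameter preserves the model. No reparameterization, transformation of the data or reduction by sufficiency can therefore make it a transformation model. Models of this kind are found arbitrarily close to every location family on the line. As in a location family with bounded errors, the support of the observations depends on the parameter.

The difficulty lies in satisfying the matching conditions for all sample sizes together, since the condition at size $n$ has degree $n$ in the density. We reduce the problem to finding distinct random walks for which certain sums and maxima have the same distribution at every time. Such walks are produced by maps that preserve convolution, so that one identity serves for all $n$.

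Our second result identifies a form of matching that does force a group structure. Assuming only continuity in total variation, a model is translation invariant if and only if the flat prior matches exactly whenever one observation is pooled with an independent location measurement. It follows that two experiments can each match exactly at all sample sizes, under the same prior, while their combination does not.

\section{Notation}

Let $X_1,\ldots,X_n$ be independent with density $f(x;\theta)$, $\theta\in\R$, jointly measurable in $(x,\theta)$, relative to a $\sigma$-finite measure written $dx$. Denote the log likelihood by $L(\theta)$ and its least maximizer by $\hat\theta$. The posterior distribution function under the flat prior and the signed root statistic are
\[
U(\theta)=\frac{\int_{-\infty}^\theta e^{L(s)}\,ds}{\int_{-\infty}^\infty e^{L(s)}\,ds},\qquad
R(\theta)={\rm sgn}(\hat\theta-\theta)\,[2\{L(\hat\theta)-L(\theta)\}]^{1/2}.
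\]
The flat prior is \emph{exactly matching} if, for every $\theta$, the variable $U(\theta)$ is uniform on $(0,1)$ under $\theta$. The posterior $1-\alpha$ quantile is then an upper confidence limit with coverage exactly $1-\alpha$, for all $\alpha$ and $\theta$. The prior is exactly matching \emph{given an ancillary} $A$ if $U(\theta)$ is uniform conditionally on $A$.

To describe group structure without reference to a particular form of the data, we use the Hellinger transform
\[
H(\theta_1,\ldots,\theta_k;\xi)=\int\prod_{j=1}^k f(x;\theta_j)^{\xi_j}\,dx\qquad\Big(\xi_j>0,\ \sum_j\xi_j=1\Big).
\]
The following facts are standard (Strasser, 1985; Torgersen, 1991). The transform for $n$ observations is $H^n$. It is unchanged by one-to-one transformation of the data and by reduction to a sufficient statistic. Two models with the same parameter set have the same Hellinger transforms if and only if, under each $\theta$, every finite collection of likelihood ratios $f(X;\theta_j)/f(X;\theta)$ has the same joint distribution in both.

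A \emph{symmetry} of the model is a bijection $\gamma$ of $\R$ such that $H(\gamma\theta_1,\ldots,\gamma\theta_k;\xi)=H(\theta_1,\ldots,\theta_k;\xi)$ identically. If, at some sample size, a one-to-one transformation of the data or of a sufficient statistic carries the distribution under $\theta$ to that under $\gamma\theta$ for all $\theta$, then $\gamma$ is a symmetry. In particular, a transformation model, however parameterized, has a transitive group of symmetries. The model is \emph{translation invariant} if every translation is a symmetry.

Points of $\R^{12}$ are written $z=(y,c)$, with $y\in\R^8$ and $c\in\R^4$. The coordinates of $y$ form two blocks, $I_1=\{1,2,3,4\}$ and $I_2=\{5,6,7,8\}$, and $z^{(i)}$ denotes the eight coordinates of $z$ outside block $i$. For $r\ge0$, let $\M_r$ be the space of real signed Borel measures on $\R^{12}$ for which
\[
\|\sigma\|_r=\int e^{r|z|}\,|\sigma|(dz)<\infty .
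\]
It is a commutative Banach algebra under convolution, with identity the unit mass $\delta_0$ at the origin. Powers of measures are always convolution powers. We write $y_j\sigma$ for the measure with density $y_j$ relative to $\sigma$, and $\tilde\sigma(\zeta)=\int e^{\zeta\cdot z}\sigma(dz)$ for the Laplace transform. A measure and its Lebesgue density share the same symbol. Finally, $\sigma\sim_i\sigma'$ means that $\sigma$ and $\sigma'$ have the same image under each of the two maps
\[
z\mapsto\Big(\sum_{j\in I_i}e^{y_j},\,z^{(i)}\Big),\qquad z\mapsto\Big(\max_{j\in I_i}y_j,\,z^{(i)}\Big).
\]
This relation is preserved by linear combinations and by limits in total variation.

\section{Random walks with common sums and maxima}

The objective of this section is a family of positive densities $\rho_a$ on $\R^{12}$ whose convolution powers are all equivalent under both $\sim_1$ and $\sim_2$. The density $\rho_0$ will be invariant under rotations of $c$, and $\rho_a$ for $a>0$ will not.

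For $\xi\in\mathbb C^4$, put
\[
S=\sum_{j=1}^4\xi_j,\qquad Q=\sum_{j=1}^4\xi_j^2,\qquad P=\prod_{j=1}^4\xi_j,\qquad G=\prod_{j=1}^4\frac1{\Gamma(1-\xi_j)}.
\]
Define entire functions $K_1,\ldots,K_4$ by requiring that, for every holomorphic $F$,
\begin{equation}\label{K}
\sum_{j=1}^4K_j\frac{\partial F}{\partial\xi_j}=P\,e^{Q}\,\frac{\partial(F,S,Q,G)}{\partial(\xi_1,\xi_2,\xi_3,\xi_4)} .
\end{equation}
The use of a Jacobian to produce a volume-preserving vector field with prescribed first integrals is classical; see Nambu (1973). It is shown in the Appendix that $K_j$ is the Laplace transform of a real continuous function $\kappa_j(v)$ on $\R^4$ which is $O(e^{-r|v|})$ for every $r$. Let $\kappa_{ij}$ be the measure on $\R^{12}$ concentrated on $\{z^{(i)}=0\}$ and having density $\kappa_j$ in the coordinates of block $i$. Define
\[
D_1\sigma=\sum_{j=1}^4\kappa_{1j}*(y_j\sigma),\qquad D_2\sigma=\sum_{j=1}^4\kappa_{2j}*(y_{4+j}\sigma).
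\]
On Laplace transforms, $D_i$ acts as the differential operator \eqref{K} in the variables of block $i$. Since $y_j$ is additive,
\begin{equation}\label{leib}
D_i(\sigma*\sigma')=(D_i\sigma)*\sigma'+\sigma*(D_i\sigma').
\end{equation}
Also, $D_i\sigma=0$ whenever $\sigma$ is concentrated on the set where the coordinates of block $i$ vanish. The purpose of the choice \eqref{K} is the following identity, proved in the Appendix.

\begin{lemma}\label{null}
If $\sigma\in\M_1$, then $D_i\sigma\sim_i0$ for $i=1,2$.
\end{lemma}

We next exponentiate $D_i$, by the method of Ovsyannikov (1965). Let $B=\sum_j\|\kappa_{1j}\|_6$. For $0\le r<s\le6$ we have $|z|e^{r|z|}\le e^{s|z|}/(s-r)$, so that $\|D_i\sigma\|_r\le B\|\sigma\|_s/(s-r)$. Applying this bound $k$ times with steps of length $1/k$, and using $k^k\le e^kk!$, gives
\begin{equation}\label{bound}
\|D_i^k\sigma\|_r\le k!\,(eB)^k\,\|\sigma\|_{r+1}\qquad(0\le r\le5).
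\end{equation}

\begin{lemma}\label{exp}
Let $3\le r\le5$, let $\tau\in\M_r$ satisfy $eB\|\tau\|_r\le1/2$, and define
\[
\cE_i(\tau)\sigma=\sum_{k=0}^\infty\frac1{k!}\,\tau^k*D_i^k\sigma\qquad(\sigma\in\M_{r+1}).
\]
Then $\cE_i(\tau)$ is a linear map from $\M_{r+1}$ to $\M_r$, of norm at most $2$, which preserves convolution. If $D_i\tau=0$, and $\nu\in\M_3$ satisfies $D_i\nu=0$, then
\[
\{\nu*\cE_i(\tau)\sigma\}^n\sim_i(\nu*\sigma)^n\qquad(n=1,2,\ldots).
\]
\end{lemma}

\begin{proof}
By \eqref{bound}, the $k$th term has norm at most $2^{-k}\|\sigma\|_{r+1}$. By \eqref{leib}, Leibniz's formula holds for $D_i^k$, and multiplication of two absolutely convergent series shows that convolution is preserved. Consequently,
\begin{align*}
\{\nu*\cE_i(\tau)\sigma\}^n-(\nu*\sigma)^n&=\nu^n*\{\cE_i(\tau)(\sigma^n)-\sigma^n\}\\
&=\sum_{k=1}^\infty\frac1{k!}\,D_i\{\nu^n*\tau^k*D_i^{k-1}(\sigma^n)\},
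\end{align*}
where the second equality uses \eqref{leib} and $D_i\nu=D_i\tau=0$. The series converges in total variation, and Lemma \ref{null} applies to each term.
\end{proof}

Now take
\[
\nu(z)=\exp\{-4(1+|z|^2)^{1/2}\},
\]
so that $\nu\in\M_3$. By spherical symmetry, the gradient of $\tilde\nu$ in the variables of either block is, at imaginary arguments, proportional to that of $Q$. The Jacobian in \eqref{K} then vanishes, and so $D_1\nu=D_2\nu=0$.

Let $\delta_1$ and $\delta_5$ be unit masses at the unit vectors of the $y_1$ and $y_5$ axes, and let $\delta_c$ be the unit mass at $y=0$, $c=(1,0,1,0)$. Put $\sigma_*=\delta_0+\frac14e^{-6}\delta_5$. For constants $a\ge0$ and $b>0$ with
\begin{equation}\label{small}
eBa\|\delta_c\|_5\le1/2,\qquad 2e^7Bb\le1/2,
\end{equation}
define
\[
h_a=\cE_1(a\delta_c)\delta_1,\qquad \sigma_a=\cE_2(bh_a)\sigma_*,\qquad \rho_a=\nu*\sigma_a .
\]
The constant $b$ is held fixed and is omitted from the notation. By Lemma \ref{exp}, $\|h_a\|_5\le2e^6$, so $\sigma_a$ is well defined and $\|\sigma_a-\delta_0\|_5\le1/2$. All derivatives of $\nu$ are bounded, and $\nu(z-z')\le e^{4|z'|}\nu(z)$. Hence $\rho_a$ is infinitely differentiable and
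\begin{equation}\label{pos}
\tfrac12\nu(z)\le\rho_a(z)\le\tfrac32\nu(z).
\end{equation}
Since $h_0=\delta_1$, the measure $\sigma_0$ is concentrated on $\{c=0\}$, and $\rho_0$ is invariant under rotations of $c$.

The dependence on $a$ can be removed through either block. First, $h_a$ is concentrated where the coordinates of block 2 vanish, so $D_2h_a=0$. Lemma \ref{exp} gives $\rho_a^n\sim_2(\nu*\sigma_*)^n$, and the right side does not involve $a$. Secondly, $D_1$ annihilates each $D_2^k\sigma_*$, so these measures are fixed by $\cE_1(a\delta_c)$. That map is continuous from $\M_5$ to $\M_4$ and preserves convolution, whence
\[
\cE_1(a\delta_c)\sigma_0=\cE_1(a\delta_c)\sum_{k=0}^\infty\frac{b^k}{k!}\,\delta_1^k*D_2^k\sigma_*=\sum_{k=0}^\infty\frac{b^k}{k!}\,h_a^k*D_2^k\sigma_*=\sigma_a .
\]
As $D_1\delta_c=0$, Lemma \ref{exp} applies again. We conclude that
\begin{equation}\label{key}
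\rho_a^n\sim_1\rho_0^n,\qquad\rho_a^n\sim_2\rho_0^n\qquad(n=1,2,\ldots).
\end{equation}

It remains to check that rotational invariance is lost when $a>0$. Put
\[
w(\theta)=\big(\cos\theta,\ \sin\theta,\ \cos(\sqrt2\,\theta),\ \sin(\sqrt2\,\theta)\big),
\]
and let $\xi^0=(1,2,3,4)/20$ and $\zeta(\theta)=(\xi^0,\xi^0,w(\theta))$. The length of $\zeta(\theta)$ is constant and less than 2. The measures $D_1^k\delta_1$ and $D_2^k\delta_5$ have the same Laplace transform at $\zeta(\theta)$, say $\phi_k$, and it does not depend on $\theta$. By \eqref{bound}, $\Phi(u)=\sum_k\phi_ku^k/k!$ converges for $|u|<1/(eB)$. Taking transforms in the definitions of $h_a$ and $\sigma_a$ yields
\begin{equation}\label{lap}
\tilde\rho_a\{\zeta(\theta)\}=\tilde\nu\{\zeta(0)\}\Big[1+\tfrac14e^{-6}\,\Phi\big\{b\,\Phi\big(a\,e^{\cos\theta+\cos(\sqrt2\theta)}\big)\big\}\Big].
\end{equation}
Here $\Phi'(0)=e^{1/20}K_1(\xi^0)$. With $\Psi$ the digamma function, \eqref{K} gives
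\[
K_1=2Pe^QG\,\det\begin{pmatrix}1&1&1\\ \xi_2&\xi_3&\xi_4\\ \Psi(1-\xi_2)&\Psi(1-\xi_3)&\Psi(1-\xi_4)\end{pmatrix},
\]
which is nonzero at $\xi^0$ because $\Psi$ is strictly concave on $(0,\infty)$. Thus $\Phi$ is one-to-one on some interval $[-u_0,u_0]$. Henceforth $a$ and $b$ are positive constants satisfying \eqref{small}, $e^2a\le u_0$ and $2e^6b\le u_0$. Then \eqref{lap} is a one-to-one function of $\cos\theta+\cos(\sqrt2\,\theta)$, which equals 2 only at $\theta=0$. Therefore
\begin{equation}\label{diff}
\tilde\rho_a\{\zeta(\theta)\}\ne\tilde\rho_a\{\zeta(0)\}\qquad(\theta\ne0).
\end{equation}

\section{Conditional matching and the signed root statistic}

Let $g$ be a probability density which vanishes for $|t|\ge1/5$ and otherwise has the form $g(t)=g_1(t)\exp\{-1/(1-25t^2)\}$, where $g_1$ is positive and infinitely differentiable on $\R$. Let $p_j=2^j$ for $j=1,\ldots,8$. These integers form a Sidon set: a nonzero difference $p_k-p_j$ determines the pair $(k,j)$. An observation is $X=(T,Y,C)\in\R\times\R^8\times\R^4$, with density
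\begin{equation}\label{model}
f_a(t,y,c;\theta)=\frac{\rho_a(y,c)}{N}\sum_{j=1}^8\exp\{y_j+c\cdot w(\theta-p_j)\}\,g(t+p_j-\theta).
\end{equation}
At most one term of the sum is nonzero. The likelihood from one observation thus consists of eight separated bumps of a common shape, with relative heights $e^{Y_1},\ldots,e^{Y_8}$.

The normalizing constant is $N=\sum_jN_j$, where $N_j=\int e^{y_j+c\cdot w(s)}\rho_a(z)\,dz$. This integral is finite by \eqref{pos}, since $y_j+c\cdot w(s)\le2|z|$. The exponential does not involve the block that excludes $j$, so by \eqref{key} we may replace $\rho_a$ by $\rho_0$. Rotational invariance then shows that $N_j$ is free of $s$. Hence $f_a$ and $f_0$ are probability densities for every $\theta$.

Given a sample $X_m=(T_m,Y_m,C_m)$, $m=1,\ldots,n$, let $A_m$ be the representative of $T_m-T_1$ modulo 1 in $[-1/2,1/2)$, and let $A=(A_1,\ldots,A_n)$. We can now state the main result.

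\begin{theorem}\label{main}
The model \eqref{model} has the following properties.
\begin{enumerate}
\item[(i)] For every $n$, the statistic $A$ is ancillary, and the flat prior is exactly matching given $A$, and hence also marginally.
\item[(ii)] For every $n$, the joint distribution of $R(\theta)$ and $A$ under $\theta$ does not depend on $\theta$.
\item[(iii)] The model is identifiable, $f_a$ is infinitely differentiable in $(x,\theta)$, and $\theta\mapsto f_a^{1/2}$ is infinitely differentiable in quadratic mean. All derivatives of the log likelihood at the true value have moments of every order. The Fisher information is a positive constant, so the flat prior is the Jeffreys prior.
\item[(iv)] The only symmetry is the identity. In particular, the model is not a transformation model in any parameterization.
\end{enumerate}
\end{theorem}

\begin{proof}
We first treat $f_0$, then show that the relevant sampling distributions are the same under $f_a$ and $f_0$, and finally prove (iii) and (iv).

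\smallskip
\emph{Step 1: the model $f_0$.} Let $O_s$ be the rotation of $\R^4$ satisfying $O_sw(s')=w(s+s')$ for all $s'$, and put $C'=O_{-T}C$. This change of variables has unit Jacobian. Moreover, $c\cdot w(\theta-p_j)=c'\cdot w(\theta-t-p_j)$ and $\rho_0(y,c)=\rho_0(y,c')$. Under $f_0$, the density of $(T,Y,C')$ therefore has the location form $q(t-\theta,y,c')$, and the argument of Fisher and Pitman applies.

To be explicit, let $A^*$ consist of the $T_m-T_1$, $Y_m$ and $C_m'$. The density of $(T_1,A^*)$ has the form $q_n(t_1-\theta,a^*)$, and
\[
U(\theta)=\int_{T_1-\theta}^\infty q_n(s,A^*)\,ds\Big/\int_{-\infty}^\infty q_n(s,A^*)\,ds .
\]
This is uniform given $A^*$, by the probability integral transformation. Furthermore, $R(\theta)$ is a function of $(T_1-\theta,A^*)$, whose distribution is free of $\theta$. Since $A$ is a function of $A^*$, assertions (i) and (ii) hold for $f_0$.

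\smallskip
\emph{Step 2: the form of the likelihood.} Fix the true value $\theta$. Under \eqref{model} we may write $T=\theta-p_J+\epsilon$, where $\epsilon$ has density $g$ and is independent of $(J,Y,C)$, and
\begin{equation}\label{law}
\pr\{J=j,\ (Y,C)\in dz\}=N^{-1}\exp\{y_j+c\cdot w(\theta-p_j)\}\,\rho_a(dz).
\end{equation}
In particular $A_m=\epsilon_m-\epsilon_1$. As a function of $u$, the likelihood at $\theta+u$ is proportional to
\begin{equation}\label{lik}
\prod_{m=1}^n\sum_{k=1}^8\exp\{Y_{mk}+C_m\cdot w(\theta+u-p_k)\}\,g(\epsilon_m-u+p_k-p_{J_m}).
\end{equation}
This expression does not involve $a$, so $U(\theta)$ and $R(\theta)$ are the same functions of the data in the two models. It is continuous, compactly supported and positive at $u=0$, so the posterior is proper and $\hat\theta$ exists.

Expand the product in \eqref{lik}. In a nonzero term, indexed by $(k_1,\ldots,k_n)$, each of the integers $p_{k_m}-p_{J_m}$ is within $2/5$ of $u$, and so these integers coincide. By the Sidon property, either $k_m=J_m$ for every $m$, or all the pairs $(k_m,J_m)$ are equal.

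\smallskip
\emph{Step 3: comparison of $f_a$ with $f_0$.} Condition on $\epsilon_1,\ldots,\epsilon_n$, and let $\varphi$ be a bounded nonnegative measurable function. We show that the expectations of $\varphi\{U(\theta)\}$ and $\varphi\{R(\theta)\}$ are unchanged when $a$ is replaced by 0, by dividing the sample space according to the $J_m$.

If the $J_m$ are not all equal, only the term with $k_m=J_m$ survives, and \eqref{lik} is proportional to
\begin{equation}\label{one}
\prod_{m=1}^n\exp\{C_m\cdot w(\theta+u-p_{J_m})\}\,g(\epsilon_m-u).
\end{equation}
Thus $U(\theta)$ and $R(\theta)$ are functions of the independent pairs $(J_m,C_m)$. By \eqref{law}, and \eqref{key} with $n=1$ applied to the block that excludes $j$, the distribution of $(J,C)$ is the same under $f_a$ and $f_0$. This event therefore contributes equally in the two models.

Suppose instead that $J_1=\cdots=J_n=j$. Write $(Y_+,C_+)=\sum_m(Y_m,C_m)$. Then \eqref{lik} equals
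\[
\sum_{k=1}^8e^{Y_{+k}}\Lambda(u+p_j-p_k),\qquad
\Lambda(v)=\exp\{C_+\cdot w(\theta-p_j+v)\}\prod_{m=1}^ng(\epsilon_m-v),
\]
where $\Lambda$ vanishes for $|v|\ge2/5$. With $V=\int_{-\infty}^0\Lambda(v)\,dv/\int_{-\infty}^\infty\Lambda(v)\,dv$, it follows that
\[
U(\theta)=\frac{\sum_{k<j}e^{Y_{+k}}+Ve^{Y_{+j}}}{\sum_{k}e^{Y_{+k}}},\qquad
\tfrac12R(\theta)^2=\max_kY_{+k}-Y_{+j}+\log\frac{\max_v\Lambda(v)}{\Lambda(0)} .
\]
Let $k^*$ be the least index maximizing $Y_{+k}$. The sign of $R(\theta)$ is that of $k^*-j$ if $k^*\ne j$, and otherwise is that of the least maximizer of $\Lambda$. It is therefore determined by $\max_{k<j}Y_{+k}$, $Y_{+j}$, $\max_{k>j}Y_{+k}$ and $C_+$.

Let $I_i$ be the block that excludes $j$. It lies entirely on one side of $j$. Consequently its coordinates enter $U(\theta)$ only through $\sum_{k\in I_i}e^{Y_{+k}}$, and enter $R(\theta)$ only through $\max_{k\in I_i}Y_{+k}$. By \eqref{law},
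\[
\pr\{J_1=\cdots=J_n=j,\ (Y_+,C_+)\in dz\}=N^{-n}\exp\{y_j+c\cdot w(\theta-p_j)\}\,\rho_a^n(dz),
\]
and the exponential factor is a function of $z^{(i)}$. The relation $\rho_a^n\sim_i\rho_0^n$ now shows that this event also contributes equally in the two models.

Since $A$ is a function of the $\epsilon_m$, each of the pairs $(U(\theta),A)$ and $(R(\theta),A)$ has the same distribution under $f_a$ as under $f_0$. With Step 1, this proves (i) and (ii).

\smallskip
\emph{Step 4: regularity.} As $\pr(J=j)=N_j/N$, the distribution of $T-\theta$ is free of $\theta$, which gives identifiability. Smoothness of $f_a$ follows from that of $\rho_a$ and $g$. The terms of \eqref{model} have disjoint supports, so square roots may be taken term by term, and $g^{1/2}$ is infinitely differentiable. By \eqref{pos}, each $\theta$-derivative of $f_a^{1/2}$ is bounded by a polynomial in $|z|$ times $e^{-|z|}$, and vanishes unless $t-\theta$ lies in a fixed bounded set. Dominated convergence gives differentiability of every order in quadratic mean.

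For one observation, the $k$th derivative of the log likelihood at the true value is
\[
(-1)^k(\log g)^{(k)}(\epsilon)+C\cdot w^{(k)}(\theta-p_J),
\]
which has moments of all orders. By Step 3 its distribution is the same as in the location model $f_0$, and so is free of $\theta$. For $k=1$ the two terms are independent and the first is not degenerate. The information is thus a constant $\mathcal I>0$, and (iii) is proved.

\smallskip
\emph{Step 5: absence of symmetry.} A symmetry $\gamma$ preserves the distance $d(\theta,\theta')=\|f_a^{1/2}(\cdot;\theta)-f_a^{1/2}(\cdot;\theta')\|_2$. By (iii), $d(\theta,\theta')/|\theta'-\theta|\to\mathcal I^{1/2}/2$ as $\theta'\to\theta$. Conversely, $d(\theta,\theta')\to0$ implies $\theta'\to\theta$, because $T$ follows a location family. Hence $\gamma$ is continuous, therefore monotone, and $|\gamma\theta'-\gamma\theta|/|\theta'-\theta|\to1$ at every $\theta$. It follows that $\gamma\theta=\beta+\theta$ or $\gamma\theta=\beta-\theta$ for some $\beta$.

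Take the exponents $\xi=(\xi^0,\xi^0)$, which are positive and sum to 1. If $f_a(x;\theta+p_k)>0$ for every $k$, there are indices $j(k)$ with $|t-\theta+p_{j(k)}-p_k|<1/5$. The integers $p_{j(k)}-p_k$ then coincide, and the Sidon property forces $j(k)=k$. Therefore
\[
H(\theta+p_1,\ldots,\theta+p_8;\xi)=\frac1N\iint e^{\xi\cdot y+c\cdot w(\theta)}\rho_a(z)\,g(t-\theta)\,dt\,dz=\frac{\tilde\rho_a\{\zeta(\theta)\}}N .
\]
By \eqref{diff}, translation by $\beta\ne0$ is not a symmetry.

If $\theta\mapsto\beta-\theta$ were a symmetry, $H(\beta-p_1,\ldots,\beta-p_8;\xi)$ would be positive. The same reasoning would give indices $j(k)$ for which $p_{j(k)}+p_k$ is constant. Then $j(k)$ would be strictly decreasing, so $j(k)=9-k$ and $p_1+p_8=p_2+p_7$, which is false. This proves (iv).
\end{proof}

The departure from a location family can be made as small as desired.

\begin{corollary}
Let $g_0$ be any density on $\R$ and let $\eta>0$. On an enlarged sample space there is a model within total variation distance $\eta$ of $g_0(t-\theta)$, uniformly in $\theta$, whose only symmetry is the identity and for which, at every sample size, the flat prior is exactly matching and $R(\theta)$ is an exact pivot.
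\end{corollary}

\begin{proof}
After a common rescaling of $t$ and $\theta$, we can choose $g$ of the permitted form within distance $\eta/2$ of $g_0$; we may suppose $\eta<1$. Draw each observation from $g(t-\theta)$ with probability $1-\eta/2$ and from \eqref{model} otherwise, recording its type. Step 1 applies to this mixture when $a=0$. Given the types, Step 3 applies unchanged if all observations come from \eqref{model}. Otherwise the likelihood at $\theta+u$ vanishes for $|u|\ge2/5$, which forces $k_m=J_m$, and the argument for \eqref{one} applies. The information is again constant and $T$ again follows a location family. The two Hellinger transforms in Step 5 are multiplied by $\eta/2$, since $g(t-\theta)$ contributes nothing to them, so that step also applies.
\end{proof}

\section{Pooled inference}

Location models have a further property: exact matching persists when the data are combined with other location data. We show that this property characterizes them, up to equivalence of experiments.

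Let $f(x;\theta)$ be any model that is continuous in total variation, and write $f_\theta=f(x;\theta)$. For an infinitely differentiable density $g$ of compact support, now otherwise arbitrary, the \emph{pooled model} consists of a single observation $(X,T)$ with density $f(x;\theta)g(t-\theta)$. The integral $\int f(X;s)g(T-s)\,ds$ is almost surely finite, by Fubini's theorem. It is almost surely positive, because averages of $f_s$ over shrinking neighbourhoods of $\theta$ converge to $f_\theta$ in $L^1$. Thus $U(\theta)$ is well defined.

For $\lambda>0$ and a finite positive measure $\mu$ on $\R$ of compact support, define
\begin{equation}\label{risk}
F(\theta)=\iint\min\Big\{\lambda\int_{s<\theta-t}f_{t+s}\,\mu(ds),\ \int_{s>\theta-t}f_{t+s}\,\mu(ds)\Big\}\,dx\,dt .
\end{equation}
When $\mu(ds)=g(-s)\,ds$, the two inner integrals are the integrals of the pooled likelihood to the left and right of $\theta$. Then $F(\theta)$ is the Bayes risk of a one-sided test with boundary $\theta$. For almost every $(x,t)$, the minimum is absolutely continuous in $\theta$. Its derivative is, almost everywhere, $\lambda f_\theta\,g(t-\theta)$ where $U(\theta)<1/(1+\lambda)$ and $-f_\theta\,g(t-\theta)$ elsewhere. By Fubini's theorem,
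\begin{equation}\label{flux}
F(\theta_2)-F(\theta_1)=\int_{\theta_1}^{\theta_2}\Big[(1+\lambda)\,\pr_\theta\Big\{U(\theta)<\frac1{1+\lambda}\Big\}-1\Big]d\theta .
\end{equation}
Exact matching therefore makes $F$ constant. Varying $\mu$ leads to the following characterization.

\begin{theorem}\label{pool}
Suppose that $f(x;\theta)$, $\theta\in\R$, is continuous in total variation. The model is translation invariant if and only if the flat prior is exactly matching in the pooled model for every infinitely differentiable density $g$ of compact support.
\end{theorem}

\begin{proof}
Suppose that the model is translation invariant. With $\epsilon=T-\theta$, we have $U(\theta)=V_-/(V_-+V_+)$, where
\[
V_\pm=\int_{\pm u>0}g(\epsilon-u)\,\frac{f(X;\theta+u)}{f(X;\theta)}\,du .
\]
By continuity in total variation, these integrals are limits in mean of their Riemann sums. The distribution of the sums is free of $\theta$, by translation invariance, and hence so is that of $U(\theta)$. To identify it, we approximate the flat prior by proper priors, in the manner of Stein (1965). Let $g$ vanish outside $[-l,l]$, and draw $\theta$ uniformly from $[-r,r]$. The posterior distribution function under this prior, evaluated at $\theta$, is uniformly distributed, and it equals $U(\theta)$ whenever $|\theta|<r-2l$. The common distribution of $U(\theta)$ is thus within $2l/r$ of the uniform distribution for every $r$.

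Conversely, suppose that every pooled model is exactly matching. By \eqref{flux} and homogeneity, $F$ is constant whenever $\mu$ has a smooth density of compact support. Substitute $t=\theta-v$ in \eqref{risk}. The integral over $x$ is bounded by the total mass of $\mu$, and vanishes for $v$ outside the convex hull of its support. If $\mu$ has finite support, convolve it with smooth densities whose supports shrink to $\{0\}$. For each $v$ that is not an atom of $\mu$, both inner integrals converge in $L^1(dx)$. By dominated convergence, $F$ is constant for finitely supported $\mu$ as well.

Let $\mu$ have mass $1/\lambda$ at 0 and positive masses $\mu_1,\ldots,\mu_k$ at $0<s_1<\cdots<s_k$. Letting $\lambda\to0$ shows that
\[
\int_0^{s_k}\!\!\int\min\Big(f_{\theta-v},\ \sum_{j:\,s_j>v}\mu_jf_{\theta-v+s_j}\Big)\,dx\,dv
\]
is free of $\theta$. The same holds after a unit mass is added at a point $\eta\in(0,s_1)$. On subtracting, we find that
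\begin{equation}\label{avg}
\frac1\eta\int_0^\eta\{M_\eta(\theta-v)-M(\theta-v)\}\,dv
\end{equation}
is free of $\theta$, where
\begin{align*}
M(t)&=\int\min\Big(f_t,\ \sum_{j=1}^k\mu_jf_{t+s_j}\Big)dx,\\
M_\eta(t)&=\int\min\Big(f_t,\ f_{t+\eta}+\sum_{j=1}^k\mu_jf_{t+s_j}\Big)dx .
\end{align*}
The function $M$ is continuous, and $1-\|f_{t+\eta}-f_t\|_{L^1}\le M_\eta(t)\le1$, so that $M_\eta\to1$ locally uniformly as $\eta\to0$. Thus \eqref{avg} tends to $1-M(\theta)$, and $M$ is constant.

Put $W_j=f(X;\theta+s_j)/f(X;\theta)$ and $W=\sum_j\mu_jW_j$, so that $M(\theta)=E_\theta\{\min(1,W)\}$. Replacing $\mu_j$ by $\mu_j/r$ shows that
\[
E_\theta\{\min(r,W)\}=\int_0^r\pr_\theta(W>s)\,ds
\]
is free of $\theta$ for every $r>0$. The distribution of $W$ is therefore free of $\theta$, and so is $E_\theta\{\exp(-\sum_j\mu_jW_j)\}$, for all positive $\mu_j$. By uniqueness of Laplace transforms, the same is true of the joint distribution of $(W_1,\ldots,W_k)$. Hence, for exponents $\xi=(\xi_0,\ldots,\xi_k)$,
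\[
H(\theta,\theta+s_1,\ldots,\theta+s_k;\xi)=E_\theta\Big(\prod_{j=1}^kW_j^{\xi_j}\Big)
\]
does not depend on $\theta$. Every finite set of parameter values has this form, so the model is translation invariant.
\end{proof}

\section{Discussion}

Theorem \ref{main} shows that exact agreement of posterior probability with confidence does not imply a group structure. This remains so when the agreement holds at all levels and sample sizes, holds conditionally on an ancillary, and is accompanied by an exactly pivotal signed root. Theorem \ref{pool} shows that what distinguishes location models is the stability of this agreement when further data are added. It is similar in spirit to the characterization of Palm measures by Last \& Thorisson (2009), in which an independently placed window serves to detect stationarity, although here only the single variable $U(\theta)$ is examined.

For illustration, consider two investigators who study the same parameter with the same flat prior. One samples from \eqref{model}, and the other from a smooth location family with bounded errors. Each reports posterior quantiles that are exact confidence limits, whatever the sample size. By Theorem \ref{main}(iv) and Theorem \ref{pool}, the second error density can be chosen so that some posterior quantile based on one observation from each has the wrong coverage. Exact matching is thus not preserved by the combination of independent experiments.

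Two limitations of the construction should be stated. First, $A$ is not an ancillary complement of the kind used by DiCiccio, Kuffner \& Young (2012): sufficiency of $(\hat\theta,A)$ is not asserted. Where such a complement exists, the conditional model has a one-dimensional sufficient statistic, which is the setting of Lindley's theorem.

Secondly, the proof uses the zeros of the density, which keep the eight bumps of the likelihood apart. On a parameter interval of length less than 1, the index of the nonzero term in \eqref{model} is determined by $t$. The statistic $(T,C)$ is then sufficient, and the model is equivalent there to the location model $f_0$. The absence of symmetry is consequently global, and cannot be detected by any condition on the cumulants of log likelihood derivatives. We have not determined whether exact matching at all sample sizes forces translation invariance when the density is everywhere positive. Theorem \ref{pool} holds with or without that assumption, and reduces the question to whether matching in such models must survive pooling.

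\setcounter{equation}{0}
\renewcommand{\theequation}{A\arabic{equation}}

\section*{Appendix}

\subsection*{The kernels $\kappa_j$}

Write $\xi=\eta+{\rm i}\omega$, with $\eta,\omega\in\R^4$, and restrict $\eta$ to a bounded set. By Stirling's formula, $G$ grows at most exponentially in $|\omega|$, and by Cauchy's inequalities so do its derivatives. Since $|e^Q|=\exp(|\eta|^2-|\omega|^2)$, it follows that $K_j(\xi)=O(e^{-|\omega|^2/2})$ uniformly in $\eta$. By Cauchy's theorem,
\[
\kappa_j(v)=(2\pi)^{-4}\int_{\R^4}K_j(\eta+{\rm i}\omega)\,e^{-(\eta+{\rm i}\omega)\cdot v}\,d\omega
\]
does not depend on $\eta$. This function is continuous, and it is real because $K_j$ is real on $\R^4$. The choice $\eta=rv/|v|$ gives $\kappa_j(v)=O(e^{-r|v|})$ for every $r$. Fourier inversion shows that its Laplace transform is $K_j$.

\subsection*{Proof of Lemma \ref{null}}

It suffices to take $i=1$. Fix a Borel set $\mathcal B\subset\R^8$, and let $\mu$ be the signed measure of $v=(y_1,\ldots,y_4)$ obtained by restricting $\sigma$ to $\{z^{(1)}\in\mathcal B\}$ and integrating out $z^{(1)}$. The measures $\kappa_{1j}$ are concentrated on $\{z^{(1)}=0\}$, so the same operation applied to $D_1\sigma$ gives $\sum_j\kappa_j*(v_j\mu)$. This measure has a continuous density $\psi(v)$, with Laplace transform $\sum_jK_j\,\partial\tilde\mu/\partial\xi_j$ for $|{\rm Re}\,\xi|<1$.

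From now on let $\xi_j=-1/4+{\rm i}\omega_j$, so that $|{\rm Re}\,\xi|=1/2$. On this set $\tilde\mu$ and $1/G=\prod_j\Gamma(1-\xi_j)$ are bounded, as are their derivatives. By \eqref{K} and Fourier inversion,
\begin{equation}\label{inv}
\psi(v)=(2\pi)^{-4}\int_{\R^4}e^{-\xi\cdot v}\,P\,e^Q\,\frac{\partial(\tilde\mu,S,Q,G)}{\partial(\xi_1,\xi_2,\xi_3,\xi_4)}\,d\omega .
\end{equation}
Let $\chi_0(s)$ be the indicator of $s\le0$, and let $\chi_1(s)=\exp(-e^s)$. For real $\lambda$ and $l=0,1$,
\[
\int_{-\infty}^\infty\chi_l(s-\lambda)\,e^{-\xi_js}\,ds=-e^{-\lambda\xi_j}\,\frac{\Gamma(1-\xi_j)^l}{\xi_j},
\]
the integral being absolutely convergent. The product of these four expressions is $e^{-\lambda S}/(PG^l)$. Substitution of \eqref{inv} and Fubini's theorem give
\begin{equation}\label{zero}
\int_{\R^4}\psi(v)\prod_{j=1}^4\chi_l(v_j-\lambda)\,dv=(2\pi)^{-4}\int_{\R^4}\frac{e^{Q-\lambda S}}{G^l}\,\frac{\partial(\tilde\mu,S,Q,G)}{\partial(\xi_1,\xi_2,\xi_3,\xi_4)}\,d\omega .
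\end{equation}

The factor multiplying the Jacobian is a function of $(S,Q,G)$, and may therefore be moved into its first argument. With $F=e^{Q-\lambda S}G^{-l}\tilde\mu$, the integrand on the right of \eqref{zero} is
\[
\frac{\partial(F,S,Q,G)}{\partial(\xi_1,\xi_2,\xi_3,\xi_4)}=\sum_{j=1}^4\frac{\partial(F\Delta_j)}{\partial\xi_j}=-{\rm i}\sum_{j=1}^4\frac{\partial(F\Delta_j)}{\partial\omega_j}.
\]
Here the $\Delta_j$ are the cofactors of the first row, which satisfy $\sum_j\partial\Delta_j/\partial\xi_j=0$ by equality of mixed partial derivatives. Each $F\Delta_j$, together with its first derivatives, is $O(e^{-|\omega|^2/2})$. Hence \eqref{zero} is zero for every $\lambda$ and for $l=0,1$.

For $l=0$, this says that the image of $\psi(v)\,dv$ under $v\mapsto\max_jv_j$ has distribution function zero. For $l=1$, it says that its image under $v\mapsto\sum_je^{v_j}$, a finite signed measure on $(0,\infty)$, integrates $s\mapsto e^{-ts}$ to zero for every $t=e^{-\lambda}>0$. Both images therefore vanish. Since $\mathcal B$ is arbitrary, $D_1\sigma\sim_10$. \qed

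\section*{References}

\begin{enumerate}
\item Datta, G.\ S.\ \& Mukerjee, R.\ (2004). \emph{Probability Matching Priors: Higher Order Asymptotics}. New York: Springer.
\item DiCiccio, T.\ J., Kuffner, T.\ A.\ \& Young, G.\ A.\ (2012). Objective Bayes, conditional inference and the signed root likelihood ratio statistic. {\it Biometrika} {\bf 99}, 675--86. arXiv:1503.05876.
\item Duanmu, H., Roy, D.\ M.\ \& Smith, A.\ (2023). Existence of matching priors on compact spaces. {\it Biometrika} {\bf 110}, 763--76.
\item Fisher, R.\ A.\ (1934). Two new properties of mathematical likelihood. {\it Proc. R. Soc. Lond.} A {\bf 144}, 285--307.
\item Fraser, D.\ A.\ S.\ (2011). Is Bayes posterior just quick and dirty confidence? {\it Statist. Sci.} {\bf 26}, 299--316.
\item Last, G.\ \& Thorisson, H.\ (2009). Invariant transports of stationary random measures and mass-stationarity. {\it Ann. Probab.} {\bf 37}, 790--813.
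\item Lindley, D.\ V.\ (1958). Fiducial distributions and Bayes' theorem. {\it J. R. Statist. Soc.} B {\bf 20}, 102--7.
\item M\"uller, U.\ K.\ \& Norets, A.\ (2016). Coverage inducing priors in nonstandard inference problems. {\it J. Amer. Statist. Assoc.} {\bf 111}, 1233--41.
\item Nambu, Y.\ (1973). Generalized Hamiltonian dynamics. {\it Phys. Rev.} D {\bf 7}, 2405--12.
\item Ovsyannikov, L.\ V.\ (1965). A singular operator in a scale of Banach spaces. {\it Soviet Math. Dokl.} {\bf 6}, 1025--8.
\item Pitman, E.\ J.\ G.\ (1939). The estimation of the location and scale parameters of a continuous population of any given form. {\it Biometrika} {\bf 30}, 391--421.
\item Severini, T.\ A., Mukerjee, R.\ \& Ghosh, M.\ (2002). On an exact probability matching property of right-invariant priors. {\it Biometrika} {\bf 89}, 952--7.
\item Stein, C.\ (1965). Approximation of improper prior measures by prior probability measures. In \emph{Bernoulli, Bayes, Laplace Anniversary Volume}, Ed.\ J.\ Neyman \& L.\ Le Cam, pp.\ 217--40. Berlin: Springer.
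\item Strasser, H.\ (1985). \emph{Mathematical Theory of Statistics}. Berlin: de Gruyter.
\item Sweeting, T.\ J.\ (2008). On predictive probability matching priors. {\it IMS Collections} {\bf 3}, 46--59.
\item Taraldsen, G.\ \& Lindqvist, B.\ H.\ (2015). Fiducial and posterior sampling. {\it Commun. Statist. Theory Meth.} {\bf 44}, 3754--67.
\item Torgersen, E.\ (1991). \emph{Comparison of Statistical Experiments}. Cambridge: Cambridge University Press.
\item Welch, B.\ L.\ \& Peers, H.\ W.\ (1963). On formulae for confidence points based on integrals of weighted likelihoods. {\it J. R. Statist. Soc.} B {\bf 25}, 318--29.
\end{enumerate}

\end{document}
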